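\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Pf}{\mathbf{Pf}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A signed seed of a cluster algebra determines a \emph{signed cell} in the associated cluster variety. Williams and Yan proved that this set is an open ball, cut out by the signs of any one extended cluster, and that the totally positive skew-symmetric matrices form such a cell. We give simpler proofs of both theorems. The first takes a single induction and does not use the Laurent phenomenon. For the second, we observe that after a change of signs the cluster test concerns flag minors indexed by intervals, while the test of Boretsky, Calvo Cortes, and El Maazouz concerns flag minors indexed by complements of intervals. A short version of Fekete's lemma shows that the two tests agree.
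\end{abstract}

\title{Signed cells and Fekete's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the oldest results in \emph{total positivity} is Fekete's lemma~\cite{Fekete}, which deduces the positivity of all minors of a matrix from the positivity of those with consecutive rows and columns. The \emph{cluster algebras} of Fomin and Zelevinsky~\cite{ca1} supply many tests of this kind, because their exchange relations contain no subtraction. Such tests also exist for sign patterns other than the positive one, as long as the two monomials in each exchange relation have the same sign. This condition defines a \emph{signed seed}, a notion which first arose in work on the amplituhedron~\cite{ELPSTW}.

The general theory is due to Williams and Yan~\cite{WY}. Their main structural result \cite[Theorem~4.13]{WY} says that the \emph{signed cell} of a signed seed is an open ball, and that membership in it can be checked on any one extended cluster. Their most involved proof is that of \cite[Theorem~7.11]{WY}, which identifies the skew-symmetric matrices that are totally positive in Lusztig's sense with a signed cell. We reprove both theorems in full.

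After fixing notation in Section~\ref{sec:cluster}, we prove the first theorem in Section~\ref{sec:cells}, see Theorem~\ref{thm:test}. The proof in~\cite{WY} has three parts: a case analysis showing that signed seeds mutate to signed seeds, an induction on mutations for the signs at a point, and an appeal to the Laurent phenomenon to parametrize the cell. Another route combines the rescaling automorphisms of \cite[Lemma~2.3]{GSV} and \cite[Proposition~5.1]{LS} with the well-known positive case, for which see~\cite{GM}. We instead regard cluster variables as functions on one fixed orthant. A single induction then gives the mutation invariance, the test, and the parametrization, with no cases and no Laurent phenomenon. The ingredients, namely semifields and the mutation rule for the variables $\hat y_j$, are those of Fomin and Zelevinsky~\cite{ca4}; we verify the identity that we use.

The larger saving is in Section~\ref{sec:skew}, on skew-symmetric matrices, see Theorem~\ref{thm:skew}. As in~\cite{WY}, we start from the inequalities by which Boretsky, Calvo Cortes, and El Maazouz~\cite{BCE} describe total positivity, and the problem is to show that they define the same set as the signed seed. Williams and Yan do so by a simultaneous induction on two lists of sign conditions, one for each parity of the size of the matrix. Each step contains further inductions, which interleave three-term Pl\"ucker relations with Pfaffian expansions derived from Brill's formula. Our proof has no induction on the size and no division by its parity. We remove all signs at the outset, and then show that each test is equivalent to the positivity of \emph{all} flag minors other than the leading principal ones. With this larger family as the target, Fekete's induction (see also~\cite[Section~2]{Ando}) applies directly.

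For matrices with positive leading principal minors, such equivalences belong to the theory of chamber minors of Berenstein, Fomin, and Zelevinsky~\cite{BFZ}. In a skew-symmetric matrix every other leading principal minor vanishes, and our observation is that this does no harm. We also mention the theorem of Chevalier~\cite{Chevalier} that the clusters of~\cite{GLS} give positivity tests for partial flag varieties of simply laced type. Its proof uses preprojective algebras and double Bruhat cells, and we do not need it.

\section{Cluster algebras and their real points}\label{sec:cluster}

We write $[b]_+=\max(b,0)$, $[a,b]=\{a,a+1,\dots,b\}$, and $[n]=[1,n]$.

\begin{definition}
A \emph{seed} consists of a free generating set $(x_1,\dots,x_s)$ of a field of rational functions over $\C$, called the \emph{extended cluster}, and an $s\times r$ integer matrix $\tilde B=(b_{ij})$ whose top $r\times r$ part is skew-symmetrizable. For $k\in[r]$, \emph{mutation} in direction $k$ replaces $x_k$ by the element $x_k'$ given by
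\[
x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}.
\]
It also negates row $k$ and column $k$ of $\tilde B$, and replaces the other entries by
\begin{equation}\label{eq:matrix}
b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_+ +[-b_{ik}]_+\,b_{kj}.
\end{equation}
\end{definition}

\begin{definition}
Let $\Xcal$ be the union of all extended clusters reachable from a given seed by mutations; it includes the frozen variables $x_{r+1},\dots,x_s$. The \emph{cluster algebra} is $\A=\C[\Xcal]$, and we put $V=\Spec\A$. A \emph{real point} $v\in V(\R)$ is a $\C$-algebra homomorphism $\A\to\C$, written $f\mapsto f(v)$, which is real on $\Xcal$. We give $V(\R)$ the coarsest topology in which every $x\in\Xcal$ is continuous. When $\A$ is finitely generated, this is the Euclidean topology.
\end{definition}

Section~\ref{sec:cells} applies without change if the frozen variables are inverted in $\A$.

\section{Signed seeds and signed cells}\label{sec:cells}

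\begin{definition}[\cite{ELPSTW,WY}]\label{def:signed}
A \emph{signed seed} is a seed together with signs $\sigma_1,\dots,\sigma_s\in\{\pm1\}$ satisfying
\begin{equation}\label{eq:balanced}
\prod_i\sigma_i^{b_{ij}}=1\qquad\text{for every }j\in[r].
\end{equation}
Mutation in direction $k$ replaces $\sigma_k$ by $\sigma_k'=\sigma_k\prod_i\sigma_i^{[-b_{ik}]_+}$ and keeps the other signs.
\end{definition}

By \eqref{eq:balanced}, one may equally use the exponents $[b_{ik}]_+$ in this rule. Hence mutating twice in the same direction restores the signs as well as the seed.

\begin{theorem}[{\cite[Theorem 4.13]{WY}}]\label{thm:test}
Every sequence of mutations takes a signed seed to a signed seed, and the sign $\sigma(x)$ which it attaches to $x\in\Xcal$ depends only on $x$. For each signed seed $(\tilde B,(x_i),(\sigma_i))$ in the mutation class, the signed cell
\[
V^\sigma_{>0}:=\{v\in V(\R)\mid \sigma(x)\,x(v)>0\text{ for all }x\in\Xcal\}
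\]
equals $\{v\in V(\R)\mid \sigma_ix_i(v)>0\text{ for all }i\in[s]\}$, and $v\mapsto(\sigma_ix_i(v))_{i\in[s]}$ is a homeomorphism from it onto $\R_{>0}^s$. In particular, $V^\sigma_{>0}$ is homeomorphic to an open ball of dimension $s$.
\end{theorem}

\begin{proof}
Fix a signed seed, and use its extended cluster as coordinates on the orthant
$O=\{t\in\R^s\mid\sigma_it_i>0\text{ for all }i\}$.
Let $K$ be the set of fractions $p/q$, where $p$ and $q$ are real polynomials in these coordinates which are positive on $O$. It contains $1$ and is closed under sums, products, and quotients. We claim that after any sequence of mutations, the current variables, signs, and matrix satisfy
\begin{equation}\label{eq:invariant}
\sigma_ix_i\in K\quad(i\in[s]),\qquad\qquad \hat y_j:=\prod_i x_i^{b_{ij}}\in K\quad(j\in[r]).
\end{equation}
At the start this holds because \eqref{eq:balanced} gives $\hat y_j=\prod_i(\sigma_ix_i)^{b_{ij}}$. Now mutate in direction $k$. With $M=\prod_ix_i^{[-b_{ik}]_+}$, the exchange relation reads $x_kx'_k=M(1+\hat y_k)$. Therefore
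\[
\sigma_k'x_k'=\frac{1+\hat y_k}{\sigma_kx_k}\prod_i(\sigma_ix_i)^{[-b_{ik}]_+}\in K .
\]
Also $\hat y_k'=\hat y_k^{-1}\in K$, and for $j\ne k$ equation \eqref{eq:matrix} gives
\[
\hat y_j'=\hat y_j\,\hat y_k^{[b_{kj}]_+}M^{b_{kj}}(x_kx_k')^{-b_{kj}}
=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\in K.
\]
This proves \eqref{eq:invariant}. Thus the sign attached to $x\in\Xcal$ is just the sign of the function $x$ on $O$, and \eqref{eq:balanced} holds in every seed because its left side is the sign of $\hat y_j$ on $O$.

Return to the fixed seed. By \eqref{eq:invariant}, evaluation at $t\in O$ is defined on $\A$ and gives a point $v_t\in V^\sigma_{>0}$, which depends continuously on $t$. Conversely, suppose that $v\in V(\R)$ and that $t:=(x_1(v),\dots,x_s(v))$ lies in $O$. For $x\in\Xcal$, write $\sigma(x)x=p/q$ as in the definition of $K$. Applying $v$ to the identity $\sigma(x)xq=p$ in $\A$ gives $\sigma(x)x(v)=p(t)/q(t)$, so $v=v_t$. This proves the equality of sets, and shows that $t\mapsto v_t$ and $v\mapsto(x_i(v))_i$ are inverse homeomorphisms between $O$ and $V^\sigma_{>0}$. Since mutations are reversible, any signed seed in the class can serve as the fixed one.
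\end{proof}

\section{A signed seed for skew-symmetric matrices}\label{sec:skew}

Fix $n\ge2$, and let $\Sk_n$ be the ring of polynomial functions on complex skew-symmetric $n\times n$ matrices.

\subsection{Flag minors and Pfaffians}

Let $A$ be an $n\times n$ matrix. For sequences $R,S$ of indices, $A_{R,S}$ is the submatrix with rows $R$ and columns $S$; sets are always listed in increasing order. The \emph{flag minor} of $I\subseteq[n]$ is $P_I=\det A_{[|I|],I}$. If $A$ is skew-symmetric and $R$ has even length, $\Pf_R$ is the Pfaffian of $A_{R,R}$. We put $P_\emptyset=\Pf_\emptyset=1$.

\begin{definition}
A set $I\subseteq[n]$ is \emph{initial} if $I=[m]$ for some $0\le m\le n$. It is a \emph{cointerval} if $[n]\setminus I$ is an interval.
\end{definition}

We use two classical identities. The first is the three-term Pl\"ucker relation for flag minors, see e.g.~\cite{BFZ}. If $i<j<k$ lie outside $S\subseteq[n]$, and we abbreviate $S\cup\{i,k\}$ to $Sik$ and so on, then
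\begin{equation}\label{eq:three}
P_{Sik}P_{Sj}=P_{Sij}P_{Sk}+P_{Si}P_{Sjk}.
\end{equation}
The second is Cayley's identity for a skew-symmetric matrix, see \cite[(6.3) and the following sentence]{Knuth}. With juxtaposition now denoting concatenation of sequences, it says that $\det A_{iR,jR}$ equals $\Pf_{iR}\Pf_{jR}$ if $R$ has odd length, and $\Pf_R\Pf_{ijR}$ if $R$ has even length. Take $1\le i\le m<j\le n$ and $R=[m]\setminus\{i\}$. Sorting the indices multiplies both sides by the same sign, and so for $I=([m]\setminus\{i\})\cup\{j\}$ we have
\begin{equation}\label{eq:cayley}
P_I=\begin{cases}
\Pf_{[m]}\Pf_I&\text{if $m$ is even,}\\
\Pf_{[m]\setminus\{i\}}\Pf_{[m]\cup\{j\}}&\text{if $m$ is odd.}
\end{cases}
\end{equation}
Recall also that $P_{[m]}=\Pf_{[m]}^2$ for even $m$, and $P_{[m]}=0$ for odd $m$.

\subsection{The initial seed for \texorpdfstring{$\Sk_n$}{Sk(n)}}

We use the cluster structure on $\Sk_n$ of Geiss, Leclerc, and Schr\"oer \cite[Section~13.1]{GLS}, in the coordinates of \cite[Section~7.2]{WY}. Put $f_c=\Pf_{[c]}$ for even $c$ and $f_c=\Pf_{[2,c]}$ for odd $c$, so that $f_1=1$. The initial extended cluster is
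\[
x_{(r,c)}=\begin{cases}
f_c&\text{if }c-r=1,\\
P_{[c-r+1,c]}&\text{if }c-r\ge2,
\end{cases}
\qquad 1\le r<c\le n.
\]
The vertices $(r,n)$ and $(n-2,n-1)$ are frozen. The matrix $\tilde B$ is the signed adjacency matrix of the quiver with arrows
\begin{gather*}
(r,c)\to(r,c+1),\qquad (r,c)\to(r+1,c),\qquad (r+1,c+1)\to(r,c)\qquad\text{for }c-r\ge2,\\
(r,r+1)\to(r+1,r+3),\qquad (r+2,r+3)\to(r,r+1),
\end{gather*}
where an arrow is drawn whenever both ends are vertices and at least one is mutable. The cluster variables have real coefficients and generate $\Sk_n$, so $V(\R)$ is the space of real skew-symmetric matrices.

\subsection{Totally positive skew-symmetric matrices}

A real skew-symmetric matrix $Z$ is \emph{totally positive} if the row span of $[\,\mathrm{Id}_n\mid Z\,]$ lies in Lusztig's totally positive part of the orthogonal Grassmannian, for the pinning chosen in~\cite{BCE}. As in~\cite{WY}, this notion enters only through the following description.

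\begin{theorem}[{\cite[Theorem 1.4]{BCE}}]\label{thm:BCE}
For $1\le j\le k\le n-1$, let $I_{j,k}=[n]\setminus[n-k,\,n-k+j-1]$. A real skew-symmetric matrix $Z$ is totally positive exactly when all of the numbers
\[
M_{j,k}(Z):=(-1)^{jk}\det Z_{I_{j,k},[n-j]}
\]
are positive.
\end{theorem}

The sets $I_{j,k}$ are the complements of the nonempty intervals in $[n-1]$; that is, they are the non-initial cointervals. For $I\subseteq[n]$ put
\[
e(I)=\sum_{i\in I}i-\binom{|I|+1}{2}=\#\{(a,b)\in[n]^2\mid a<b,\ a\notin I,\ b\in I\},
\qquad \eps(I)=(-1)^{|I|+e(I)}.
\]

\begin{theorem}[{cf.\ \cite[Theorem 7.11]{WY}}]\label{thm:skew}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The signs $\sigma_{(r,c)}=(-1)^{rc}$ make the initial seed of $\Sk_n$ a signed seed.
\item On its signed cell, $P_I$ has sign $\eps(I)$ for every non-initial $I$. Moreover, $\Pf_I$ has sign $\eps(I)=(-1)^{e(I)}$ whenever $I=[m]$ or $I=([m]\setminus\{i\})\cup\{j\}$, with $m$ even and $i\le m<j$.
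\item This signed cell is the set of totally positive skew-symmetric matrices.
\end{enumerate}
\end{theorem}

\begin{remark}
In~\cite{WY}, part (2) is stated for the irreducible factors of the $M_{j,k}$, listed in \cite[Proposition~7.9]{WY}. That list consists of some of the minors $P_{I_{j,k}}$, the Pfaffians $\Pf_{[m]}$ and $\Pf_{[m-1]\cup\{n\}}$ with $m$ even, and Pfaffians $\Pf_{[n']\setminus\{i\}}$, where $n'$ is the largest odd number in $[n]$. Part (2) covers all of them, and irreducibility plays no role in our proof.
\end{remark}

The main step is the following lemma, which does not involve skew-symmetry.

\begin{lemma}[Fekete's lemma with zeros]\label{lem:fekete}
Let $A$ be a real $n\times n$ matrix. Suppose that $P_{[1]},\dots,P_{[n-1]}$ are nonnegative, and that no two consecutive ones are zero. If $P_I>0$ for all non-initial intervals $I$, or if $P_I>0$ for all non-initial cointervals $I$, then $P_I>0$ for all non-initial $I$.
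\end{lemma}

\begin{proof}
In \eqref{eq:three}, only $Si$ and $Sij$ can be initial, and if both are, then they are consecutive members of the list $[1],\dots,[n-1]$. Suppose that the non-initial minors on the right of \eqref{eq:three} are positive. Then $P_{Sk}$ and $P_{Sjk}$ are positive, while $P_{Si}$ and $P_{Sij}$ are nonnegative and not both zero. So the right side is positive, and
\begin{equation}\label{eq:flip}
P_{Sik}>0\iff P_{Sj}>0 .
\end{equation}
Call $\max J-\min J$ the \emph{width} of a nonempty set $J$, and let $I$ be non-initial.

Under the first hypothesis, induct on the width of $I$. If $I$ is not an interval, write $I=Sik$ with $i=\min I$ and $k=\max I$, and choose $j\notin I$ between them. The other five sets in \eqref{eq:three} lie in $[i,k]$ and omit $i$ or $k$, so they have smaller width. By induction \eqref{eq:flip} applies and $P_{Sj}>0$. Hence $P_I>0$.

Under the second hypothesis, induct on the width of $[n]\setminus I$. If this set is not an interval, let $i$ and $k$ be its least and greatest elements, choose $j\in I$ between them, and write $I=Sj$. The complements of the other five sets in \eqref{eq:three} lie in $[i,k]$ and omit $i$ or $k$. By induction \eqref{eq:flip} applies and $P_{Sik}>0$. Hence $P_I>0$.
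\end{proof}

\begin{proposition}\label{prop:equiv}
For a real skew-symmetric matrix $A$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $x_{(r,c)}(A)>0$ for all $1\le r<c\le n$;
\item $P_I(A)>0$ for all non-initial intervals $I$;
\item $P_I(A)>0$ for all non-initial cointervals $I$;
\item $P_I(A)>0$ for all non-initial $I$.
\end{enumerate}
When they hold, the Pfaffians in Theorem~\textup{\ref{thm:skew}(2)} are positive on $A$.
\end{proposition}

\begin{proof}
The minors in (b) are the $x_{(r,c)}$ with $c-r\ge2$, together with the $P_{[2,c]}$ for $2\le c\le n$. By \eqref{eq:cayley} we have $P_{[2,c]}=f_{c-1}f_c$. Since $f_1=1$, conditions (a) and (b) are equivalent.

Clearly (d) implies (b) and (c). Conversely, let $m\in[n-1]$ be even. By \eqref{eq:cayley}, $\Pf_{[m]}$ is a factor of the interval minor $P_{[2,m+1]}$ and of the cointerval minor $P_{[m-1]\cup\{n\}}$. So each of (b) and (c) forces $P_{[m]}=\Pf_{[m]}^2>0$. The leading principal minors of odd size are zero, and Lemma~\ref{lem:fekete} gives (d).

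Finally, for even $m$ we have $\Pf_{[m]}=f_m>0$ by (a). For $I=([m]\setminus\{i\})\cup\{j\}$ we then get $\Pf_I=P_I/\Pf_{[m]}>0$ from \eqref{eq:cayley} and (d).
\end{proof}

Cayley's identity is used in a similar way in \cite[Proposition~5.6]{DK}, to compare the signs of Pfaffians with those of almost-principal minors. It remains to put the signs back.

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
For (1), list the neighbors of a mutable vertex $(r,c)$ in pairs:
\[
\begin{array}{ll}
c-r\ge3:&\{(r-1,c),(r+1,c)\},\quad\{(r-1,c-1),(r+1,c+1)\},\quad\{(r,c-1),(r,c+1)\};\\[2pt]
c-r=2:&\{(r-1,c),(r+1,c)\},\quad\{(r-1,c-1),(r+1,c+1)\},\quad\{(r-1,r),(r,r+3)\};\\[2pt]
c-r=1:&\{(r-1,r+1),(r+1,r+3)\},\quad\{(r-2,r-1),(r+2,r+3)\}.
\end{array}
\]
The two members $(a,b)$ of each pair have the same value of $(-1)^{ab}$. An entry which is not a vertex of the quiver has $ab=0$, so including it changes nothing. This proves \eqref{eq:balanced}.

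For (2) and (3), let $Z=(z_{ij})$ be real and skew-symmetric, and define the skew-symmetric matrix
\[
A=\big((-1)^{i+j+1}z_{ij}\big).
\]
Pulling signs out of rows and columns gives
\begin{equation}\label{eq:signs}
P_I(A)=\eps(I)P_I(Z),\qquad\text{and}\qquad \Pf_I(A)=\eps(I)\Pf_I(Z)\quad\text{for $|I|$ even},
\end{equation}
where the second formula uses $\binom{|I|+1}{2}\equiv|I|/2\pmod 2$. We have $e([c-r+1,c])=r(c-r)$, so $\eps([c-r+1,c])=(-1)^{rc}$. The set indexing $f_c$ has $\eps=1=(-1)^{(c-1)c}$. Next, $e(I_{j,k})=j(k-j+1)\equiv jk\pmod2$, and skew-symmetry gives $\det Z_{I,[|I|]}=(-1)^{|I|}P_I(Z)$. Therefore
\[
x_{(r,c)}(A)=(-1)^{rc}\,x_{(r,c)}(Z)\qquad\text{and}\qquad P_{I_{j,k}}(A)=M_{j,k}(Z).
\]
By Theorem~\ref{thm:test}, the matrix $Z$ lies in the signed cell if and only if $A$ satisfies condition (a) of Proposition~\ref{prop:equiv}. By Theorem~\ref{thm:BCE}, it is totally positive if and only if $A$ satisfies condition (c). The proposition now gives (3), and together with \eqref{eq:signs} it gives (2).
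\end{proof}

\begin{thebibliography}{ELPSTW}

\bibitem[And87]{Ando}
T.~Ando, \emph{Totally positive matrices}, Linear Algebra Appl. \textbf{90} (1987), 165--219.

\bibitem[BFZ96]{BFZ}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem[BCE24]{BCE}
J.~Boretsky, V.~Calvo Cortes, and Y.~El Maazouz, \emph{Totally positive skew-symmetric matrices}, arXiv:2412.17233. Extended abstract in the proceedings of FPSAC 2026.

\bibitem[Che11]{Chevalier}
N.~Chevalier, \emph{Total positivity criteria for partial flag varieties}, J. Algebra \textbf{348} (2011), 402--415; arXiv:1102.0873.

\bibitem[DK26]{DK}
C.~Ding and D.~Kim, \emph{Grassmann--Pl\"ucker functions for orthogonal matroids}, arXiv:2601.19830.

\bibitem[ELPSTW]{ELPSTW}
C.~Even-Zohar, T.~Lakrec, M.~Parisi, M.~Sherman-Bennett, R.~Tessler, and L.~Williams, \emph{Cluster algebras and tilings for the $m=4$ amplituhedron}, arXiv:2310.17727.

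\bibitem[FP12]{Fekete}
M.~Fekete and G.~P\'olya, \emph{\"Uber ein Problem von Laguerre}, Rend. Circ. Mat. Palermo \textbf{34} (1912), 89--120.

\bibitem[FZ02]{ca1}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

\bibitem[FZ07]{ca4}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GLS08]{GLS}
C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier \textbf{58} (2008), 825--876.

\bibitem[GSV03]{GSV}
M.~Gekhtman, M.~Shapiro, and A.~Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. \textbf{3} (2003), 899--934.

\bibitem[GM22]{GM}
E.~Gunawan and G.~Muller, \emph{Superunitary regions of cluster algebras}, arXiv:2208.14521.

\bibitem[Knu96]{Knuth}
D.~E.~Knuth, \emph{Overlapping Pfaffians}, Electron. J. Combin. \textbf{3} (1996), no.~2, R5; arXiv:math/9503234.

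\bibitem[LS22]{LS}
T.~Lam and D.~E.~Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory \textbf{16} (2022), 179--230.

\bibitem[WY26]{WY}
L.~K.~Williams and A.~Yan, \emph{Signed seeds and $G$-gradings on cluster algebras}, arXiv:2610.03612.

\end{thebibliography}
\end{document}
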